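# A Short Proof of the Trichotomy for Vertex Deletion Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bannach, Chudigiewitsch, and Tantau determined, for each first-order quantifier pattern, how hard it is to delete at most $k$ vertices so that a sentence with that pattern becomes true. Their trichotomy distinguishes constant circuit depth, depth depending only on $k$, and W[2]-hardness. It covers basic, undirected, and directed graphs as well as arbitrary structures. We give a shorter proof of the whole classification. One search tree yields both general upper bounds, without any appeal to hitting set algorithms. One pigeonhole argument settles the two exceptional upper bounds. One graph, a path next to some cycles, yields all five circuit lower bounds. Only the hardness of the two problems from which we reduce is taken from the literature.

## 1 Introduction

Many graph problems ask whether removing a few vertices establishes some target property. The target "no edges" gives the vertex cover problem. The target "minimum degree at least two" asks how much of a graph lies outside its 2-core. Both targets are first-order definable, and one would like to read the complexity of the problem off the defining sentence.

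Fomin, Golovach, and Thilikos [10] did this for quantifier alternations. With the number $k$ of deletions as the parameter, every $\Sigma_3$ sentence gives a fixed-parameter tractable problem, while some $\Pi_3$ sentence gives a W[2]-hard one. Bannach, Chudigiewitsch, and Tantau [3] then settled every individual quantifier pattern and divided the tractable cases by circuit depth. Their proof treats the boundary patterns largely one at a time. We show that these patterns can share most of the work.

**Our Contributions.** We reprove all of Table 1. A pattern lists the quantifiers of a prenex sentence, with $a$ for $\forall$ and $e$ for $\exists$, and $\preceq$ denotes the subsequence relation.

*Table 1. The classification from [3], for the deletion problems with pattern $p$.*

| Inputs | All in para-AC⁰ | All in para-AC⁰↑, not all in para-AC⁰ | One is W[2]-hard |
|---|---|---|---|
| basic graphs | $p\preceq e^*a^*$ or $p\preceq eae$ | $p\preceq e^*a^*e^*$, and $eeae$, $aae$, or $aee\preceq p$ | $aea\preceq p$ |
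| undirected graphs | $p\preceq e^*a^*$ or $p\preceq ae$ | $p\preceq e^*a^*e^*$, and $eae$, $aae$, or $aee\preceq p$ | $aea\preceq p$ |
| directed graphs, arbitrary structures | $p\preceq e^*a^*$ | $ae\preceq p\preceq e^*a^*e^*$ | $aea\preceq p$ |

The proof is simpler than that of [3], the only one we know of, in four places.

1. For $e^*a^*$, the original proof invokes the theorem that bounded-size hitting set lies in para-AC⁰ [4]. We write down a circuit directly. Its correctness follows from the search tree that is needed for $e^*a^*e^*$ anyway.
2. For $eae$ on basic graphs, the original proof distinguishes three kinds of witness walks and runs a shortening argument twice, depending on where a walk returns. We take a smallest set closed under witnesses and apply one shortcut, located by the pigeonhole principle.
3. The five circuit lower bounds originally use four different gadget constructions. We use one graph, in which a single path has to be deleted. The patterns $aae$ and $aee$ are even handled by the same problem.
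4. For $aea$, starting from dominating set removes the need for $k+1$ copies of each element.

**Related Work.** The theorem is due to [3], and so are several ingredients that we keep. These are the witness viewpoint, the local shortcut inside Lemma 3.6, the use of matched reachability, essentially all sentences in the lower bounds except the one for $aae$, and the four-cycle gadget. The bounded search tree is standard and is used for this problem in [10, 3].

Constant-depth algorithms for hitting set appear in [7, 4]. Our circuit uses color coding [1]. The idea of coloring a small representative family of hyperedges injectively was used by Bishnu et al. [6] in a randomized query algorithm. Hashing by selecting bit positions is folklore. Classifications by quantifier pattern are also known for existential second-order logic [11, 2] and for relation modification problems [8].

**Organization of this Paper.** Section 2 fixes notation and states the two cited hardness results. Section 3 treats basic graphs and contains all the main arguments. Sections 4 and 5 apply them to the remaining inputs.

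## 2 Background in Descriptive and Parameterized Complexity

**Terminology from Finite Model Theory.** Structures are finite and relational, and have nonempty universes. For a structure $\mathcal A$ with universe $A$ and a set $S\subsetneq A$, the substructure induced on $A\setminus S$ is $\mathcal A\setminus S$. A *directed graph* is a structure with one binary relation $\sim$. It is *undirected* if $\sim$ is symmetric, and *basic* if it also has no loops. We write $p\preceq e^*a^*$ if $p$ is a subsequence of some word of that form, and similarly for $e^*a^*e^*$.

**Terminology from Parameterized Complexity.** For a sentence $\phi$, the problem $\text{p-vd}_{\rm arb}(\phi)$ receives a structure $\mathcal A$ and a parameter $k$. It asks for a set $S$ with $|S|\le k$ and $\mathcal A\setminus S\models\phi$. The class $\text{p-VD}_{\rm arb}(p)$ collects these problems for all $\phi$ with pattern $p$. The subscripts dir, undir, and basic restrict the inputs accordingly. Structures are encoded by their relation tables, and $n=|A|$.

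A problem is in para-AC⁰ if it has unbounded fan-in circuits $C_{n,k}$ of constant depth and size $F(k)\,n^{O(1)}$ for a computable $F$. For para-AC⁰↑, the depth may be $F(k)$. As in [3], uniformity plays no role, although all circuits below can be built in time $F(k)\,n^{O(1)}$. A fixed first-order formula, which may use an order on the universe, can be evaluated in constant depth and polynomial size.

We use two monotonicity principles throughout. Unused quantifiers can be inserted into a sentence, and membership in each class of graphs is first-order definable. Hence upper bounds pass to subpatterns and to more restricted inputs, and lower bounds pass in the opposite direction.

An instance of *p-matched-reach* is a directed graph on $\{1,\dots,n\}\times\{1,\dots,k\}$, with layers $V_i=\{1,\dots,n\}\times\{i\}$. Its edges form a perfect matching from $V_i$ to $V_{i+1}$ for each $i<k$. Given also $s\in V_1$ and $t\in V_k$, the question is whether $t$ is reachable from $s$. The parameter is $k$. Vertices are named by their explicit binary addresses, so well-formedness can be checked in constant depth.

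**Fact 2.1** ([2]). *The problem p-matched-reach is not in para-AC⁰.*

This is a lower bound for small-distance connectivity, in the line of Beame, Impagliazzo, and Pitassi [5]. It is also the starting point of the circuit lower bounds in [3].

**Fact 2.2** ([9]). *Deciding whether a basic graph has a dominating set of size at most $k$ is W[2]-hard with parameter $k$.*

## 3 Basic Graphs

**Theorem 3.1** (Trichotomy for Basic Graphs). *For every pattern $p$, the class $\text{p-VD}_{\rm basic}(p)$*

1. *is contained in para-AC⁰ if $p\preceq e^*a^*$ or $p\preceq eae$;*
2. *is contained in para-AC⁰↑ but not in para-AC⁰ if $p\preceq e^*a^*e^*$ and one of $eeae$, $aae$, $aee$ is a subsequence of $p$;*
3. *contains a W[2]-hard problem if $aea\preceq p$.*

No pattern is left out. A pattern avoiding $aea$ has the form $e^fa^ge^h$. If $g=0$ or $h=0$, then $p\preceq e^*a^*$. Otherwise $p$ contains $eeae$, $aae$, or $aee$, unless $p$ is $ae$ or $eae$. By monotonicity, the theorem follows from the next lemma, whose items we prove in order.

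**Lemma 3.2** (Detailed Bounds).

1. *$\text{p-VD}_{\rm arb}(e^*a^*e^*)\subseteq$ para-AC⁰↑.*
2. *$\text{p-VD}_{\rm arb}(e^*a^*)\subseteq$ para-AC⁰.*
3. *$\text{p-VD}_{\rm basic}(eae)\subseteq$ para-AC⁰.*
4. *Neither $\text{p-VD}_{\rm basic}(aee)$ nor $\text{p-VD}_{\rm basic}(aae)$ is contained in para-AC⁰.*
5. *$\text{p-VD}_{\rm basic}(eeae)\not\subseteq$ para-AC⁰.*
6. *$\text{p-VD}_{\rm basic}(aea)$ contains a W[2]-hard problem.*

### Upper Bounds

Let $\phi=\exists\bar x\,\forall\bar y\,\exists\bar z\,\psi$, where $\psi$ is quantifier-free and the tuples have lengths $f\ge1$, $g\ge1$, and $h\ge0$. Fix an input $(\mathcal A,k)$ and a tuple $\bar c\in A^f$, and let $C$ be its set of entries.

A *violation* of a set $D\subseteq A\setminus C$ is a tuple $\bar d\in(A\setminus D)^g$ such that $\psi(\bar c,\bar d,\bar e)$ fails for all $\bar e\in(A\setminus D)^h$. We call $D$ a *solution* if it has no violation. Thus $(\mathcal A,k)$ is a yes-instance iff some $\bar c$ has a solution of size at most $k$.

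The *search tree* has the root $\emptyset$. A node $D$ that is not a solution is *labeled* with its lexicographically first violation. If moreover $|D|<k$, it has a child $D\cup\{d\}$ for each entry $d\notin C$ of its label. There are at most $1+g+\dots+g^k\le(g+1)^k$ nodes.

**Claim 3.3.** *Suppose that no node is a solution. Then for every $S\subseteq A\setminus C$ with $|S|\le k$, some label is a violation of $S$.*

*Proof.* Take a largest node $D\subseteq S$. If its label had an entry $d\in S$, then $|D|<|S|\le k$, and $D\cup\{d\}$ would be a larger node inside $S$. So the label avoids $S$. It is a violation of $S$, because passing from $D$ to $S$ only removes choices for $\bar z$. ∎

**Lemma 3.4.** *$\text{p-VD}_{\rm arb}(e^*a^*e^*)\subseteq$ para-AC⁰↑.*

*Proof.* By the claim, a solution of size at most $k$ exists iff some node is a solution. For each position in the complete $g$-ary tree of depth $k$, the circuit computes whether the node exists and, if so, its characteristic vector. The children of $D$, and whether $D$ is a solution, are first-order definable from $D$, $\bar c$, and the order. Each level therefore takes constant depth. Trying all $\bar c$ in parallel gives depth $O(k+1)$ and size $(g+1)^kn^{O(1)}$. ∎

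When $h=0$, the circuit does not have to compute the tree. It is enough that the tree is small.

**Lemma 3.5.** *$\text{p-VD}_{\rm arb}(e^*a^*)\subseteq$ para-AC⁰.*

*Proof.* Let $h=0$, $m=g(g+1)^k$, and $r=m^2$. Name the elements of $A$ by distinct bit strings of length $\ell=\lfloor\log_2n\rfloor+1$. For $I\in\{1,\dots,\ell\}^r$, let $v[I]\in\{0,1\}^r$ consist of the bits of $v$ at the positions listed in $I$. On any set of at most $m$ elements, some map $v\mapsto v[I]$ is injective: for each pair, list a position where the two differ. For $Y\subseteq\{0,1\}^r$ put
$$S_{I,Y}=\{v\in A\setminus C: v[I]\in Y\}.$$
We claim that *a solution of size at most $k$ exists iff for every $I$ there is a $Y$ with $|Y|\le k$ such that $S_{I,Y}$ is a solution.*

If $S$ is such a solution, take $Y=\{v[I]:v\in S\}$. Then $S_{I,Y}\supseteq S$. Since $h=0$, deleting more elements creates no violation.

If there is no such solution, then no node is a solution. Let $W$ be the set of all entries of labels, so $|W|\le m$. Choose $I$ with $v\mapsto v[I]$ injective on $W$. Whenever $|Y|\le k$, the set $S_{I,Y}\cap W$ has at most $k$ elements, so by Claim 3.3 some label avoids it. This label lies in $W$ and hence avoids all of $S_{I,Y}$. It falsifies $\psi$, so $S_{I,Y}$ is not a solution.

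The problem is therefore decided by the constant-depth circuit
$$\bigvee_{\bar c\in A^f}\ \bigwedge_{I}\ \bigvee_{|Y|\le k}\ \bigwedge_{\bar d\in(A\setminus S_{I,Y})^g}\psi(\bar c,\bar d).$$
Its index sets do not depend on the relations of $\mathcal A$, so they are hard-wired. The number of sets $Y$ depends only on $k$, and the number of tuples $I$ is $\ell^r\le r!\,\exp(\ell)\le4\,r!\,n^2$. The size is thus $F(k)\,n^{O(1)}$. ∎

For the pattern $eae$ we need one combinatorial lemma. Given a binary relation $\to$, call a set $X$ *closed* if for each $x\in X$ there is a $y\in X$ with $x\to y$.

**Lemma 3.6.** *Let $(V,\sim)$ be an undirected graph whose vertices are colored arbitrarily with two colors, and let $s\in V$. Let $\to$ be a relation on $V$ with the following property:*

> $(*)$ *For distinct $x,y\in V\setminus\{s\}$, whether $x\to y$ holds depends only on the color of $x$, the color of $y$, and whether $x\sim y$.*

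*Then every vertex of a closed set lies in a closed set of size at most $12$.*

*Proof.* Let $X$ be a smallest closed set containing $v$. Follow arrows inside $X$ until a vertex repeats:
$$v=v_1\to v_2\to\dots\to v_m\to v_r,\qquad r\le m.$$
The distinct vertices $v_1,\dots,v_m$ form a closed set, so they are all of $X$. There is no *back arrow* $v_j\to v_i$ with $i\le j<m$, since $\{v_1,\dots,v_j\}$ would then be closed.

Suppose $m>12$. One of the three blocks $v_1,\dots,v_4$ and $v_5,\dots,v_8$ and $v_9,\dots,v_{12}$ contains neither $s$ nor $v_r$. Write it as $w\to x\to y\to z$. By $(*)$, an arrow between equally colored vertices of the block could be reversed, so the colors alternate. Now $w$ and $y$ have the same color, while $w\to x$ and $y\not\to x$. Hence exactly one of the pairs $wx$ and $xy$ is an edge.

The pair $wz$ thus agrees, as to being an edge, with $wx$ or with $xy$. If it agreed with $xy$, then $x\to y$ and $(*)$ would give the back arrow $z\to w$. So it agrees with $wx$, and $w\to x$ gives $w\to z$. Since $v_r\notin\{x,y\}$, the set $X\setminus\{x,y\}$ is closed. It still contains $v$, a contradiction. ∎

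**Lemma 3.7.** *$\text{p-VD}_{\rm basic}(eae)\subseteq$ para-AC⁰.*

*Proof.* Let $\phi=\exists s\,\forall x\,\exists y\,\psi$, and let $G=(V,\sim)$ be the input. For a fixed $s$, write $x\to y$ if $\psi(s,x,y)$ holds. Color each vertex by whether it is adjacent to $s$. As $G$ is basic, the colors of distinct $x,y\ne s$ and their adjacency determine every atom in $s,x,y$. So $(*)$ holds.

Deleting $S$ makes $\phi$ true with this $s$ iff $V\setminus S$ is closed and contains $s$. Unions of closed sets are closed, so there is a largest closed set $K_s$. Hence $(G,k)$ is a yes-instance iff some $s$ satisfies $s\in K_s$ and $|V\setminus K_s|\le k$. By Lemma 3.6,
$$v\in K_s\iff\exists v_1\cdots\exists v_{12}\Bigl(v_1=v\wedge\bigwedge_{i}\bigvee_{j}\psi(s,v_i,v_j)\Bigr).$$
All sets $K_s$ can therefore be computed in constant depth. For nonempty $K_s$, the test $|V\setminus K_s|\le k$ is the deletion problem for $\forall x\,R(x)$ with the unary relation $R=K_s$. It lies in para-AC⁰ by Lemma 3.5. ∎

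### Lower Bounds

All circuit lower bounds in this paper use the same graph $H$. Take an instance $(G,s,t)$ of p-matched-reach with $k$ layers. Add a perfect matching from $V_k$ to $V_1$, namely the cyclic shift that sends $t$ to $s$. Also add $3k+3$ new vertices, each with a loop. The edges now describe a permutation $\pi$. The length of its cycle through $s$ is a multiple of $k$, and it equals $k$ iff $t$ is reachable from $s$.

For each of these vertices $v$, the directed graph $H$ has three vertices $(v,0),(v,1),(v,2)$, where $(v,i)$ has *color* $i$. Its edges are
$$(v,0)\to(v,1)\to(v,2)\to(\pi(v),0),$$
except that we omit the edge $(s,0)\to(s,1)$. This opens the cycle through $s$ into a path. Thus:

- $H$ is a disjoint union of directed cycles, at least one, and a single directed path $P$.
- Each edge raises the color by $1$ modulo $3$, and each color occurs at least $3k+3$ times.
- $P$ has at most $3k$ vertices iff $t$ is reachable from $s$.

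Each bit of the adjacency matrix of $H$ is a constant, an edge bit of $G$, or a function of the logarithmically many address bits of $s$ and $t$. So $H$ is computable in constant depth and polynomial size. Below, *successor* and *predecessor* always refer to $H$.

**Lemma 3.8.** *Fix a sentence $\phi$ and a class of graphs. Suppose that the colored graph $H$ can always be turned, in constant depth and polynomial size, into a graph $G'$ of this class that includes the vertices of $H$ and satisfies the following.*

- *Forward direction: $G'\setminus P\models\phi$.*
- *Backward direction: if $|S|\le3k$ and $G'\setminus S\models\phi$, then all remaining vertices of $H$ have a remaining successor, or they all have a remaining predecessor.*

*Then the deletion problem for $\phi$ on this class is not in para-AC⁰.*

*Proof.* Map $(G,s,t)$ to $(G',3k)$. If $t$ is reachable from $s$, delete $P$. Conversely, any $S$ as in the backward direction contains $P$. Otherwise the last remaining vertex of $P$ would lack a successor, and the first would lack a predecessor. So $|P|\le3k$, and $t$ is reachable. Now apply Fact 2.1. ∎

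Let $U$ be the basic graph obtained from $H$ by forgetting directions. The neighbors of a vertex in $U$ are its successor and its predecessor, where these exist. The vertex and its neighbors have pairwise different colors.

**Lemma 3.9.** *Neither $\text{p-VD}_{\rm basic}(aee)$ nor $\text{p-VD}_{\rm basic}(aae)$ is contained in para-AC⁰.*

*Proof.* On basic graphs, both of the sentences
$$\forall x\,\exists y\,\exists z\,(x\sim y\wedge x\sim z\wedge y\ne z)\qquad\text{and}\qquad\forall x\,\forall y\,\exists z\,(x\sim z\wedge z\ne y)$$
say that all degrees are at least two. In an induced subgraph of $U$, this means that every vertex has both its successor and its predecessor. Apply Lemma 3.8 with $G'=U$. ∎

**Lemma 3.10.** *$\text{p-VD}_{\rm basic}(eeae)\not\subseteq$ para-AC⁰.*

*Proof. The formula.* Give a vertex $x$ the *code* $0$ if only the first of $x\sim c_0$ and $x\sim c_1$ holds, the code $1$ if only the second holds, and the code $2$ if both hold. Let $\operatorname{next}(x,y)$ be a quantifier-free formula saying that $x$ and $y$ both have codes, and that the code of $y$ is that of $x$ plus $1$ modulo $3$. Take
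$$\exists c_0\,\exists c_1\,\forall x\,\exists y\,\bigl(x\in\{c_0,c_1\}\vee(y\notin\{c_0,c_1\}\wedge x\sim y\wedge\operatorname{next}(x,y))\bigr).$$

*The reduction.* We apply Lemma 3.8. To obtain $G'$, add two vertices $u_0,u_1$ to $U$, and join $u_i$ to all vertices of colors $i$ and $2$.

*Forward direction.* Choose $(c_0,c_1)=(u_0,u_1)$. Codes then equal colors, and each vertex on a cycle of $H$ can use its successor as $y$.

*Backward direction.* At least three vertices of color $0$ remain, and each is equal or adjacent to $c_0$ or $c_1$. A vertex other than $u_0$ is equal or adjacent to at most one vertex of color $0$. Hence $u_0\in\{c_0,c_1\}$, and color $1$ likewise gives $u_1\in\{c_0,c_1\}$.

If $(c_0,c_1)=(u_0,u_1)$, then codes equal colors, so for each remaining $x$ in $H$ the vertex $y$ must be its successor. If $(c_0,c_1)=(u_1,u_0)$, then color $i$ has code $1-i$ modulo $3$, so $y$ must always be the predecessor. ∎

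**Lemma 3.11.** *$\text{p-VD}_{\rm basic}(aea)$ contains a W[2]-hard problem.*

*Proof. The formula.* The sentence
$$\forall x\,\exists y\,\forall z\,\bigl(x\sim y\wedge\neg(x\sim z\wedge y\sim z)\bigr)$$
requires each vertex to be on an edge that lies in no triangle.

*The reduction.* Let $(G,k)$ be a dominating set instance (Fact 2.2), and let $N[u]$ denote the closed neighborhood of $u$. For each vertex $v$, the graph $G'$ has a vertex $v_0$ and a four-cycle $v_1v_2v_3v_4$. Whenever $v\in N[u]$, join $u_0$ to $v_1$ and $v_2$. The only triangles are the resulting $u_0v_1v_2$. The parameter stays $k$.

*Forward direction.* Given a dominating set $D$, delete $v_1$ for each $v\in D$. Every remaining cycle vertex is on one of the edges $v_2v_3$, $v_3v_4$, $v_4v_1$, which lie in no triangle. Every $u_0$ is on an edge $u_0v_2$ with $v\in D\cap N[u]$, whose only triangle has been destroyed.

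*Backward direction.* Suppose that deleting $S$ gives a model. Let $D$ consist of those $v$ for which some $v_i$ is in $S$, so $|D|\le|S|$. If $u_0\in S$, then $u\in D$. Otherwise some triangle $u_0v_1v_2$ has lost $v_1$ or $v_2$, and then $v\in D\cap N[u]$. Thus $D$ is dominating. ∎

This proves Lemma 3.2 and Theorem 3.1.

## 4 Undirected Graphs

A loop marks a vertex just as adjacency to a named vertex does. This moves the boundary of para-AC⁰ by one existential quantifier.

**Theorem 4.1** (Trichotomy for Undirected Graphs). *For every pattern $p$, the class $\text{p-VD}_{\rm undir}(p)$*

1. *is contained in para-AC⁰ if $p\preceq e^*a^*$ or $p\preceq ae$;*
2. *is contained in para-AC⁰↑ but not in para-AC⁰ if $p\preceq e^*a^*e^*$ and one of $eae$, $aae$, $aee$ is a subsequence of $p$;*
3. *contains a W[2]-hard problem if $aea\preceq p$.*

Monotonicity and Lemma 3.2 leave only the patterns $ae$ and $eae$.

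**Lemma 4.2.** *$\text{p-VD}_{\rm undir}(ae)\subseteq$ para-AC⁰.*

*Proof.* Write the sentence as $\exists s\,\forall x\,\exists y\,\psi(x,y)$ with an unused variable $s$. Color each vertex by whether it has a loop. The colors and the adjacency of distinct $x,y$ determine all atoms of $\psi$, so $(*)$ holds. The second paragraph of the proof of Lemma 3.7 uses only $(*)$ and applies unchanged. ∎

**Lemma 4.3.** *$\text{p-VD}_{\rm undir}(eae)\not\subseteq$ para-AC⁰.*

*Proof.* Define codes and $\operatorname{next}$ as in Lemma 3.10, with $x\sim x$ in place of $x\sim c_1$. Take
$$\exists c_0\,\forall x\,\exists y\,\bigl(x=c_0\vee(y\ne c_0\wedge x\sim y\wedge\operatorname{next}(x,y))\bigr).$$
To obtain $G'$ from $U$, add $u_0$ as before and put loops on the vertices of colors $1$ and $2$. For $c_0=u_0$, codes equal colors, and the sentence says that each remaining vertex of $H$ has a remaining successor. No other choice of $c_0$ is possible after at most $3k$ deletions: three vertices of color $0$ remain, and having no loops, they must all be equal or adjacent to $c_0$. So Lemma 3.8 applies. ∎

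## 5 Directed Graphs and Arbitrary Structures

When edges have directions, $H$ can be used as it is.

**Theorem 5.1** (Trichotomy for Directed Graphs and Arbitrary Structures). *For every pattern $p$, each of $\text{p-VD}_{\rm dir}(p)$ and $\text{p-VD}_{\rm arb}(p)$*

1. *is contained in para-AC⁰ if $p\preceq e^*a^*$;*
2. *is contained in para-AC⁰↑ but not in para-AC⁰ if $ae\preceq p\preceq e^*a^*e^*$;*
3. *contains a W[2]-hard problem if $aea\preceq p$.*

By monotonicity and Lemma 3.2, a single lower bound remains.

**Lemma 5.2.** *$\text{p-VD}_{\rm dir}(ae)\not\subseteq$ para-AC⁰.*

*Proof.* The sentence $\forall x\,\exists y\,(x\sim y)$ says that every vertex has a successor. Apply Lemma 3.8 with $G'=H$. ∎

## 6 Conclusion

We have proved every entry of Table 1, and the proof shows why its three rows differ. With symmetric edges and only two colors, the witness relation cannot follow a long path without creating a shortcut or a back arrow. A third color or an edge direction lets it follow such a path, and deciding whether that path is short is beyond constant depth.

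We did not optimize the bounds that the classification leaves unspecified. In particular, the circuit in Lemma 3.5 has size doubly exponential in $k$, and the constant $12$ in Lemma 3.6 was chosen to keep the argument short.

## References

1. N. Alon, R. Yuster, U. Zwick. Color-coding. *J. ACM* 42(4), 1995.
2. M. Bannach, F. Chudigiewitsch, T. Tantau. Existential second-order logic over graphs: Parameterized complexity. *IPEC 2023*, article 3. arXiv:2310.01134.
3. M. Bannach, F. Chudigiewitsch, T. Tantau. On the descriptive complexity of vertex deletion problems. *MFCS 2024*, LIPIcs 306, article 17. arXiv:2406.18299.
4. M. Bannach, T. Tantau. Computing hitting set kernels by AC⁰-circuits. *Theory Comput. Syst.* 64, 2020. arXiv:1801.00716.
5. P. Beame, R. Impagliazzo, T. Pitassi. Improved depth lower bounds for small distance connectivity. *Comput. Complexity* 7, 1998.
6. A. Bishnu, A. Ghosh, S. Kolay, G. Mishra, S. Saurabh. Almost optimal query algorithm for hitting set using a subset query. arXiv:1807.06272. Preliminary version in *ISAAC 2018*.
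7. Y. Chen, J. Flum, X. Huang. Slicewise definability in first-order logic with bounded quantifier rank. *CSL 2017*. arXiv:1704.03167.
8. F. Chudigiewitsch, M. Gründel, C. Komusiewicz, N. Morawietz, T. Tantau. The descriptive complexity of relation modification problems. *MFCS 2026*, LIPIcs 386, article 93.
9. R. G. Downey, M. R. Fellows. Fixed-parameter tractability and completeness I: Basic results. *SIAM J. Comput.* 24(4), 1995.
10. F. V. Fomin, P. A. Golovach, D. M. Thilikos. On the parameterized complexity of graph modification to first-order logic properties. *Theory Comput. Syst.* 64, 2020. arXiv:1805.04375.
11. G. Gottlob, P. G. Kolaitis, T. Schwentick. Existential second-order logic over graphs: Charting the tractability frontier. *J. ACM* 51(2), 2004.
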